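\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\riem}{\Sigma}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\Dh}{\mathcal{D}_{\mathrm{harm}}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[The Schiffer and Plemelj-Sokhotski isomorphisms]{A short proof of the Schiffer and Plemelj-Sokhotski isomorphism theorems for quasicircles in Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a quasicircle divide a compact Riemann surface $R$ into two pieces $\riem_1$ and $\riem_2$. E. Schippers and W. Staubach proved that the Schiffer operator maps the $L^2$ anti-holomorphic one-forms on $\riem_1$ which are orthogonal to those of $R$ isomorphically onto the exact $L^2$ holomorphic one-forms on $\riem_2$. They also proved that the jump decomposition of admissible Dirichlet-bounded harmonic functions is an isomorphism.

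We derive both theorems from Stokes' theorem on the closed surface and one reflection in the curve. The proof needs no transmission theorem, no approximation by holomorphic functions and no theory of singular integrals.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results and literature}
Let $\Gamma$ be a Jordan curve which cuts a compact Riemann surface $R$ into components $\riem_1$ and $\riem_2$. The jump problem asks for a decomposition
\[ h=h_1-h_2 \]
of a function on $\Gamma$, with $h_k$ holomorphic on $\riem_k$. E. Schippers and W. Staubach \cite{SS} solved it when $\Gamma$ is a quasicircle and $h$ is the boundary function of a harmonic function of finite Dirichlet energy, subject to the classical condition that $h$ annihilate the holomorphic one-forms of $R$. They showed that $h\mapsto(h_1,h_2)$ is an isomorphism. The core of their result is that an integral operator of M. Schiffer, suitably restricted, is an isomorphism onto the exact $L^2$ holomorphic one-forms on $\riem_2$. We give a short proof of these statements, for every quasicircle and in every genus. They are Theorem \ref{th:schiffer}, Theorem \ref{th:jump} and Corollary \ref{co:plemelj} below.

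On the sphere, the Schiffer isomorphism is due to S. A. Merenkov \cite{Merenkov} and to V. V. Napalkov and R. S. Yulmukhametov \cite{NY}; the latter showed that it characterizes quasicircles. See also H. Hedenmalm \cite{Hedenmalm} and the survey \cite{SSsurvey}. The proof for Riemann surfaces in \cite{SS} starts from the bounded transmission of harmonic functions through $\Gamma$ \cite{SStrans}. It combines this with Calder\'on-Zygmund theory and with density theorems on collars, in order to compare limiting Cauchy integrals from the two sides. The later treatments \cite{SSS,SSscat}, which allow several curves, also rest on transmission.

We work instead on the closed surface, where there are no boundary terms. The Schiffer operator takes $\overline\alpha$ to $dv|_{\riem_2}$, where $\dbar v$ equals $\overline\alpha$ on $\riem_1$ and zero elsewhere. For injectivity, we extend $\alpha$ to a closed form on $R$ and integrate it against $dv$. For surjectivity, we extend a primitive of the given form to $R$, apply $\dbar$, and project onto the anti-holomorphic forms of $\riem_1$. Both extensions come from the same reflection. The jump isomorphism is then a formal consequence, and boundary values enter only afterwards, through a length-area estimate. Section \ref{se:attributions} says which of these ideas are borrowed.

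\subsection{Outline of the paper}
Section \ref{se:prelim} contains the notation and two lemmas, one on the $\dbar$-equation and one on extension. The Schiffer isomorphism is proved in Section \ref{se:schiffer}, and the jump isomorphism and jump formula in Section \ref{se:jump}. Two supplements, not needed for these proofs, are given in Section \ref{se:supplements}. They are the equality of the limiting integrals from the two sides, and the converse conjectured in \cite{SS}.

\section{Notation and preliminaries}\label{se:prelim}

\subsection{Forms and functions}
Let $R$ be a compact connected Riemann surface. On an open set $\Omega\subseteq R$, square-integrable one-forms have the inner product $(\omega_1,\omega_2)_\Omega=\frac12\iint_\Omega\omega_1\wedge\ast\overline{\omega_2}$. Forms of types $(1,0)$ and $(0,1)$ are orthogonal, and
\begin{equation}\label{eq:pairing}
 \iint_\Omega\mu\wedge\alpha=2i\,(\mu,\overline\alpha)_\Omega
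 \qquad\text{for $\mu$ of type $(0,1)$ and $\alpha$ of type $(1,0)$.}
\end{equation}
We write $A(\Omega)$ for the $L^2$ holomorphic one-forms, $\overline{A(\Omega)}$ for their conjugates, and $A(\Omega)_e$ for the exact elements of $A(\Omega)$. These are closed subspaces, because $L^2$ convergence of holomorphic forms is locally uniform. The harmonic and the holomorphic functions $h$ with $dh\in L^2$ form the spaces $\Dh(\Omega)$ and $\mathcal D(\Omega)$, with the Dirichlet semi-norm $\|dh\|_\Omega$. A subscript $q$ imposes the condition $h(q)=0$. The indicator function of $\Omega$ is $\mathbf 1_\Omega$.

Let $H^1$ denote the Sobolev space of $L^2$ functions with $L^2$ first derivatives. We use its basic properties freely, in particular Poincar\'e's inequality and the density of $C^\infty(R)$ in $H^1(R)$, as well as Weyl's lemma. An $L^2$ form $\omega$ is \emph{closed} if $d\omega=0$ as a distribution. This is a local condition, satisfied by $du$ for $u\in H^1_{\mathrm{loc}}$. By density, an $L^2$ form $\omega$ on $R$ is closed precisely when Stokes' formula
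\begin{equation}\label{eq:stokes}
 \iint_R dv\wedge\omega=0
\end{equation}
holds for all $v\in H^1(R)$.

\begin{lemma}\label{le:dbar}
Every $v\in H^1(R)$ satisfies $\|dv\|_R^2=2\|\dbar v\|_R^2$. An $L^2$ form of type $(0,1)$ on $R$ equals $\dbar v$ for some $v\in H^1(R)$ if and only if it is orthogonal to $\overline{A(R)}$.
\end{lemma}
\begin{proof}
Taking $\omega=d\overline v$ in \eqref{eq:stokes} and using \eqref{eq:pairing} gives $\|\partial v\|=\|\dbar v\|$, which is the first claim. By Poincar\'e's inequality, $\dbar$ therefore has closed range. A $(0,1)$-form $\overline\alpha$ is orthogonal to this range if and only if $\iint_R dv\wedge\alpha=0$ for all $v$. This says that the $(1,0)$-form $\alpha$ is closed, which by Weyl's lemma means that it is holomorphic.
\end{proof}

\subsection{Extension across quasicircles}\label{se:extension}
A Jordan curve $\Gamma\subset R$ is a \emph{quasicircle} if some neighbourhood of it has a one-to-one holomorphic map $\phi$ into $\mathbb C$ such that $\phi(\Gamma)=F(\mathbb S^1)$, where $F$ is a quasiconformal homeomorphism of $\mathbb C$. We need two textbook properties of a $K$-quasiconformal map $\psi$ (see \cite[Chapter 3]{AIM} and \cite[Chapter 14]{HKM}). It preserves sets of zero area, so $\Gamma$ has zero area. Also, if $u\in H^1_{\mathrm{loc}}$ on the image of $\psi$, then
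\begin{equation}\label{eq:qc}
 u\circ\psi\in H^1_{\mathrm{loc}}\qquad\text{and}\qquad\|d(u\circ\psi)\|^2\le K\|du\|^2 .
\end{equation}

Suppose that $R\setminus\Gamma$ has two components $\riem_1$ and $\riem_2$. For $r<1$ close to one, $\psi=F^{-1}\circ\phi$ maps a neighbourhood $N$ of $\Gamma$ quasiconformally onto $\mathbb A=\{r<|\zeta|<1/r\}$. Each $\riem_k$ meets $N$, so $N\cap\riem_1$ and $N\cap\riem_2$ correspond to the two halves of $\mathbb A\setminus\mathbb S^1$. They are interchanged by the reflection $\rho=\psi^{-1}\circ(1/\overline\psi)$, which fixes $\Gamma$ pointwise.

\begin{lemma}\label{le:extension}
Let $\riem$ be $\riem_1$ or $\riem_2$.
\begin{enumerate}
\item Every $h\in\Dh(\riem)$ is the restriction of a function in $H^1(R)$.
\item Every $\alpha\in A(\riem)$ is the restriction of a closed $L^2$ form on $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (1), let $f$ be the restriction of $h$ to the annulus $N\cap\riem$. In case (2), let $f$ be a primitive of $\alpha$ on this annulus. It exists because a smooth core curve of the annulus bounds a compact subsurface of $\riem$, so that $\alpha$ has period zero along it.

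By \eqref{eq:qc}, $f\circ\psi^{-1}$ has finite Dirichlet energy on a round annulus, and so lies in $H^1$ of that annulus. Its even reflection in $\mathbb S^1$ lies in $H^1(\mathbb A)$. Composing with $\psi$ gives an extension $\tilde f\in H^1_{\mathrm{loc}}(N)$ of $f$.

Choose $\eta\in C^\infty(R)$ which equals one on $\riem\cup\Gamma$ and has support in $\riem\cup N$. The open sets $\riem$, $N$ and $R\setminus\operatorname{supp}\eta$ cover $R$. On them we take respectively $h$, $\eta\tilde f$ and $0$ in case (1), and $\alpha$, $d(\eta\tilde f)$ and $0$ in case (2). The definitions agree on overlaps and have the required properties locally. This suffices because $R$ is compact.
\end{proof}

\section{Schiffer's comparison operator}\label{se:schiffer}

\subsection{Assumptions}
From now on, except in Proposition \ref{pr:converse}:
\begin{itemize}
\item $\Gamma$ is a quasicircle in the compact Riemann surface $R$;
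\item $R\setminus\Gamma$ has two components $\riem_1$ and $\riem_2$;
\item $q$ is a fixed point of $\riem_2$.
\end{itemize}

\subsection{The Schiffer operator and the Cauchy transform}
Green's function $g(w;z,q)$ of $R$ is harmonic in $w$ apart from the singularities $-\log|w-z|$ and $\log|w-q|$ in local coordinates; see H. Royden \cite{Royden}. The \emph{Cauchy kernel}
\[ \kappa_z(w)=-\frac1{\pi i}\,\partial_wg(w;z,q) \]
is a one-form in $w$, smooth in $(z,w)$ for $w\ne z,q$, with $\kappa_q=0$. For $z\neq q$ it is holomorphic in $w$ except for simple poles at $z$ and $q$, with residues $1/(2\pi i)$ and $-1/(2\pi i)$.

Let $\Omega\subseteq R$ be a smoothly bounded open set with $z,q\notin\partial\Omega$, and let $f$ be smooth on its closure. Stokes' theorem for $f\kappa_z$, with small disks about the poles removed, gives the Cauchy-Pompeiu formula
\begin{equation}\label{eq:pompeiu}
 \int_{\partial\Omega}f\kappa_z+\iint_\Omega\kappa_z\wedge\dbar f=(\mathbf 1_\Omega f)(z)-(\mathbf 1_\Omega f)(q).
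\end{equation}
Consequently, if $u\in H^1(R)$ is smooth near $z$ and $q$, then
\begin{equation}\label{eq:global}
 \iint_R\kappa_z\wedge\dbar u=u(z)-u(q).
\end{equation}
To see this, take $\Omega=R$ and approximate $u$ in $H^1(R)$ by smooth functions which equal $u$ on a fixed neighbourhood of $\{z,q\}$. Outside that neighbourhood $\kappa_z$ is bounded, so the integrals converge.

\begin{definition}
The Schiffer kernel is $L_R(z,w)=-\frac1{\pi i}\partial_z\partial_wg(w;z,q)$. The \emph{Schiffer operator} $T=T(\riem_1,\riem_2)$ acts on $\overline\alpha\in\overline{A(\riem_1)}$ by
\begin{equation}\label{eq:T}
 T\overline\alpha(z)=\iint_{\riem_1,w}L_R(z,w)\wedge\overline{\alpha(w)}
 =\partial_z\iint_{\riem_1}\kappa_z\wedge\overline\alpha,\qquad z\in\riem_2 .
\end{equation}
We also set
\[ V_1=\{\overline\alpha\in\overline{A(\riem_1)}:(\overline\alpha,\overline\gamma)_{\riem_1}=0\text{ for all }\gamma\in A(R)\}. \]
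\end{definition}
The two expressions in \eqref{eq:T} agree because $z$ and $q$ lie outside the closure of $\riem_1$. The choice of sign in $L_R$ has no effect on the theorems.

\begin{lemma}\label{le:cauchy}
For $\overline\alpha\in V_1$, the Cauchy transform
\[ \mathcal C\overline\alpha(z)=\iint_{\riem_1}\kappa_z\wedge\overline\alpha,\qquad z\in R\setminus\Gamma, \]
is the restriction of a function $v\in H^1(R)$ which is harmonic on $\riem_1$ and holomorphic on $\riem_2$. Moreover
\[ \dbar v=\mathbf 1_{\riem_1}\overline\alpha,\qquad v(q)=0,\qquad \|dv\|_R^2=2\|\overline\alpha\|_{\riem_1}^2,\qquad T\overline\alpha=dv|_{\riem_2}. \]
\end{lemma}
\begin{proof}
Lemma \ref{le:dbar} gives a solution of $\dbar v=\mathbf 1_{\riem_1}\overline\alpha$ with the stated norm. Since $\partial\dbar v=0$ on $\riem_1$ and $\dbar v=0$ on $\riem_2$, Weyl's lemma shows that $v$ is harmonic on $\riem_1$ and holomorphic on $\riem_2$. Subtract a constant so that $v(q)=0$. Then $v=\mathcal C\overline\alpha$ off $\Gamma$ by \eqref{eq:global}, and the last identity is \eqref{eq:T}.
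\end{proof}

\subsection{The isomorphism theorem}

\begin{theorem}[{\cite[Section 4.5]{SS}}]\label{th:schiffer}
The operator $T$ is a bounded bijection from $V_1$ onto $A(\riem_2)_e$, with bounded inverse.
\end{theorem}
\begin{proof}
By Lemma \ref{le:cauchy}, $T$ maps $V_1$ boundedly into $A(\riem_2)_e$. Both are Hilbert spaces, so by the open mapping theorem it is enough to prove bijectivity.

\emph{Injectivity.} Suppose that $\overline\alpha\in V_1$ and $T\overline\alpha=0$. Then $v=\mathcal C\overline\alpha$ has $dv=0$ on $\riem_2$. Extend $\alpha$ to a closed $L^2$ form $\omega$ on $R$ by Lemma \ref{le:extension}. Since $\Gamma$ has zero area, \eqref{eq:stokes} gives
\[ 0=\iint_R dv\wedge\omega=\iint_{\riem_1}dv\wedge\alpha=\iint_{\riem_1}\overline\alpha\wedge\alpha=2i\,\|\overline\alpha\|_{\riem_1}^2 . \]

\emph{Surjectivity.} An element of $A(\riem_2)_e$ has the form $df$ with $f\in\mathcal D(\riem_2)_q$. Extend $f$ to $u\in H^1(R)$ by Lemma \ref{le:extension}, so that $\dbar u=0$ almost everywhere outside $\riem_1$. Let $\overline\alpha$ be the orthogonal projection of $\dbar u|_{\riem_1}$ onto $\overline{A(\riem_1)}$. By \eqref{eq:pairing},
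\[ \iint_{\riem_1}\gamma\wedge\overline\alpha=\iint_{\riem_1}\gamma\wedge\dbar u\qquad\text{for all }\gamma\in A(\riem_1). \]
For $\gamma\in A(R)$, the right side is $\iint_R\gamma\wedge du$, which vanishes by \eqref{eq:stokes}. Hence $\overline\alpha\in V_1$. For $z\in\riem_2$ we may also take $\gamma=\kappa_z|_{\riem_1}$, and then the right side is $f(z)$ by \eqref{eq:global}. Hence $\mathcal C\overline\alpha=f$ on $\riem_2$, and $T\overline\alpha=df$.
\end{proof}

\subsection{Attributions}\label{se:attributions}
The operator goes back to Schiffer; see Schiffer and D. C. Spencer \cite{SchifferSpencer}. The formulation of the theorems, and most of the notation, is that of \cite{SS}. Lemma \ref{le:dbar} is standard Hodge theory. Quasiconformal reflection is due to L. Ahlfors \cite{Ahlfors}, and its use to extend functions of finite energy is classical; see V. M. Gol'dshtein, T. G. Latfullin and S. K. Vodop'yanov \cite{GLV} and P. Jones \cite{Jones}.

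Representing a holomorphic function by an area integral over the other side of a quasicircle is an idea of L. Bers \cite{Bers}. The nearest predecessor of our surjectivity argument that we know is Merenkov's planar proof \cite{Merenkov}. It uses reflection, Green's formula and Hilbert space duality, together with approximating domains and polynomial approximation. His proof of injectivity also uses polynomial approximation. Here, testing against a closed extension of $\alpha$ removes the need for holomorphic approximation, and the single projection above handles every genus at once.

In the next section the jump problem is solved by subtracting from $\mathbf 1_{\riem_1}h$ the Cauchy transform of $\dbar h$. This is the method of B. Kats for non-rectifiable curves \cite{Kats}, and the formula appears in \cite[Section 4.1]{SS}. For Sobolev extension in the study of boundary values on rectifiable planar quasicircles, see H. Wei and M. Zinsmeister \cite{WZ}. Lemma \ref{le:values} is known \cite{SStrans} and is proved for completeness. Lemma \ref{le:matching} is the length-area argument of Lebesgue and Courant \cite{Courant}.

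\section{The jump isomorphism and the jump formula}\label{se:jump}

\subsection{The limiting integral and the jump isomorphism}
Fix $p_k\in\riem_k$, and let $g_k$ be Green's function of $\riem_k$ with pole $p_k$. As $\epsilon\searrow0$, the regions $\{g_k>\epsilon\}$ exhaust $\riem_k$. For small $\epsilon$ they are bounded by analytic curves $\Gamma^k_\epsilon$, which we give the boundary orientation. For $h\in\Dh(\riem_1)$ and $z\in R\setminus\Gamma$, define
\[ J_q(\Gamma)h(z)=\lim_{\epsilon\searrow0}\int_{\Gamma^1_\epsilon}h\,\kappa_z . \]
By \eqref{eq:pompeiu} the limit exists and equals $(\mathbf 1_{\riem_1}h)(z)-\iint_{\riem_1}\kappa_z\wedge\dbar h$, whatever the choice of $p_1$. The admissible functions are
\[ W_1=\Big\{h\in\Dh(\riem_1):\lim_{\epsilon\searrow0}\int_{\Gamma^1_\epsilon}h\,\gamma=0\text{ for all }\gamma\in A(R)\Big\}. \]
By Stokes' theorem the last limit is $\iint_{\riem_1}\dbar h\wedge\gamma$, so $h\in W_1$ if and only if $\dbar h\in V_1$. Let $\mathfrak Hh$ be the pair of restrictions of $J_q(\Gamma)h$ to $\riem_1$ and $\riem_2$. For $h\in W_1$ we thus have
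\begin{equation}\label{eq:H}
 \mathfrak Hh=\big(h-v|_{\riem_1},\,-v|_{\riem_2}\big),\qquad v=\mathcal C\,\dbar h .
\end{equation}

\begin{theorem}[{\cite[Section 4.6]{SS}}]\label{th:jump}
The map $\mathfrak H$ is a bijection from $W_1$ onto $\mathcal D(\riem_1)\oplus\mathcal D(\riem_2)_q$. It and its inverse are bounded in the Dirichlet semi-norms.
\end{theorem}
\begin{proof}
By \eqref{eq:H} and Lemma \ref{le:cauchy}, $\mathfrak H$ maps $W_1$ boundedly into this space. If $\mathfrak Hh=(h_1,h_2)$, then $T\dbar h=-dh_2$, and Theorem \ref{th:schiffer} forces
\begin{equation}\label{eq:inverse}
 h=h_1+\mathcal C\overline\alpha|_{\riem_1},\qquad\text{where }\overline\alpha=-(T|_{V_1})^{-1}dh_2 .
\end{equation}
Conversely, for any pair $(h_1,h_2)$ this formula defines an $h\in\Dh(\riem_1)$ which depends boundedly on the pair. It satisfies $\dbar h=\overline\alpha\in V_1$, so $h\in W_1$. On $\riem_2$, the functions $-\mathcal C\overline\alpha$ and $h_2$ have the same differential and vanish at $q$. Hence $\mathfrak Hh=(h_1,h_2)$.
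\end{proof}
The bounds persist if the semi-norm on $\riem_1$ is replaced by the norm $\|dh\|+|h(p_1)|$. Indeed $v(p_1)=v(p_1)-v(q)$ is a difference of averages over two disks, which Poincar\'e's inequality bounds by a multiple of $\|dv\|_R$.

\subsection{Boundary values and the jump formula}
We use the boundary values of \cite{SS}. If $\tilde g_k$ is the multi-valued conjugate of $g_k$, the collar chart $\phi_k=\exp(-g_k-i\tilde g_k)$ maps a region $\{g_k<\epsilon\}$ conformally onto an annulus $\{s<|\zeta|<1\}$. By Carath\'eodory's theorem it extends homeomorphically, taking $\Gamma$ onto $\mathbb S^1$. For a function $h$ on $\riem_k$ and $p\in\Gamma$, the \emph{conformally non-tangential limit} $h^*(p)$ is the non-tangential limit of $h\circ\phi_k^{-1}$ at $\phi_k(p)$, if this exists and is finite. A subset of $\Gamma$ is \emph{null} if its image under $\phi_k$ lies in a Borel set of logarithmic capacity zero. Finite unions of null sets are null.

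We recall A. Beurling's theorem \cite{Beurling}, \cite[Chapter 3]{EKMR}: a harmonic function of finite Dirichlet energy on the unit disk has finite non-tangential limits outside a set of logarithmic capacity zero. Such a function belongs to the harmonic Hardy space $h^2$, so it is the Poisson integral of these limits.

\begin{lemma}\label{le:values}
The null sets are the same for $k=1$ and $k=2$. If $h\in\Dh(\riem_k)$, then $h^*$ exists off a null set, and if $h^*=0$ off a null set then $h=0$.
\end{lemma}
\begin{proof}
The complex conjugate of $\phi_2\circ\rho\circ\phi_1^{-1}$ is quasiconformal on a thin annulus inside $\mathbb S^1$, and extends homeomorphically to $\mathbb S^1$, which it preserves. By reflection it is quasiconformal near $\mathbb S^1$. Quasiconformal maps are locally H\"older continuous \cite[Chapter 3]{AIM}, so $\phi_2\circ\phi_1^{-1}$ and its inverse are H\"older on $\mathbb S^1$. They therefore preserve measures of finite logarithmic energy, and hence Borel sets of capacity zero.

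Next, Laurent expansion gives $h\circ\phi_k^{-1}=P+Q$, with $P$ harmonic on the unit disk and $Q$ harmonic on $\{s<|\zeta|<\infty\}$. Since $Q$ is smooth near $\mathbb S^1$, $P$ has finite energy, and Beurling's theorem gives the existence of $h^*$. If $h^*=0$ off a null set, then $P$ is the Poisson integral of the continuous function $-Q|_{\mathbb S^1}$. Thus $h$ tends to zero at $\Gamma$, and $h=0$ by the maximum principle.
\end{proof}

\begin{lemma}\label{le:matching}
Let $v\in H^1(R)$ be continuous off $\Gamma$, and let $v_k=v|_{\riem_k}$. Then $v_1^*(p)=v_2^*(p)$ at every $p\in\Gamma$ where both exist.
\end{lemma}
\begin{proof}
Suppose that $|v_1^*(p)-v_2^*(p)|=2\delta>0$. A short radial segment in the chart $\phi_k$ gives a path in $\riem_k$, tending to $p$, on which $|v-v_k^*(p)|<\delta/2$. In a coordinate $w$ on $R$ centred at $p$, every sufficiently small circle $|w|=t$ meets both paths. For almost every $t$, the function $v$ agrees almost everywhere on this circle with an absolutely continuous function, whose derivative is the tangential derivative of $v$. By continuity the two agree at all points of the circle off $\Gamma$. Thus, for almost all small $t$,
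\[ \delta^2\le\Big(\int_{|w|=t}|\nabla v|\,|dw|\Big)^2\le2\pi t\int_{|w|=t}|\nabla v|^2\,|dw| . \]
Dividing by $t$ and integrating in $t$ contradicts $\nabla v\in L^2$.
\end{proof}

\begin{corollary}[{\cite[Section 4.6]{SS}}]\label{co:plemelj}
Let $h\in\Dh(\riem_1)$. There is a pair $(h_1,h_2)\in\mathcal D(\riem_1)\oplus\mathcal D(\riem_2)_q$ such that
\[ h^*=h_1^*-h_2^*\quad\text{off a null set} \]
if and only if $h\in W_1$. The pair is then unique, and $h_k=J_q(\Gamma)h|_{\riem_k}$.
\end{corollary}
\begin{proof}
Let $h\in W_1$ and $(h_1,h_2)=\mathfrak Hh$. The function $v\in H^1(R)$ in \eqref{eq:H} equals $h-h_1$ on $\riem_1$ and $-h_2$ on $\riem_2$. By Lemma \ref{le:matching} the jump formula holds wherever the three limits exist, and by Lemma \ref{le:values} they exist off a null set.

Conversely, let $(h_1,h_2)$ be any pair satisfying the formula, and set $f=\mathfrak H^{-1}(h_1,h_2)\in W_1$. By the first part, $f^*=h^*$ off a null set, so $f=h$ by Lemma \ref{le:values}. Hence $h\in W_1$ and $(h_1,h_2)=\mathfrak Hh$.
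\end{proof}

\subsection{Limiting integrals from two sides, and the converse}\label{se:supplements}
The proofs of the main theorems are now complete. The following fact, which is a principal step towards them in \cite{SS}, can be recovered at this point.

\begin{proposition}
For $h\in\Dh(\riem_1)$ there is a unique $\tilde h\in\Dh(\riem_2)$ with $\tilde h^*=h^*$ off a null set. For $z\in R\setminus\Gamma$ it satisfies
\[ J_q(\Gamma)h(z)=-\lim_{\epsilon\searrow0}\int_{\Gamma^2_\epsilon}\tilde h\,\kappa_z , \]
the sign being due to the opposite orientations of $\Gamma^1_\epsilon$ and $\Gamma^2_\epsilon$.
\end{proposition}
\begin{proof}
By Lemma \ref{le:extension} and Poincar\'e's inequality, the differentials of the $H^1(R)$ extensions of $h$ form a non-empty closed affine subspace of $L^2$. So there is an extension $u$ of least energy, and $\tilde h=u|_{\riem_2}$ is harmonic by Weyl's lemma. Lemmas \ref{le:values} and \ref{le:matching} give the first claim. Now apply \eqref{eq:pompeiu} to $u$ on $\{g_1>\epsilon\}\cup\{g_2>\epsilon\}$. By \eqref{eq:global}, the boundary term tends to zero with $\epsilon$.
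\end{proof}

Finally, Lemma \ref{le:cauchy} reduces the converse conjectured in \cite[Section 1.1]{SS} to the following planar theorem \cite{GLV} (see also \cite{Jones}), which we use only here: \emph{if every function of finite Dirichlet energy on a bounded Jordan domain $G$ extends to an element of $H^1(\mathbb C)$, then $\partial G$ is a quasicircle.}

\begin{proposition}\label{pr:converse}
Let $\Gamma$ be a Jordan curve separating $R$ into $\riem_1$ and $\riem_2$, with a one-to-one holomorphic map $\phi:N\to\mathbb C$ on a neighbourhood $N$ of $\Gamma$. If $T:V_1\to A(\riem_2)_e$ or $\mathfrak H:W_1\to\mathcal D(\riem_1)\oplus\mathcal D(\riem_2)_q$ is surjective, then $\Gamma$ is a quasicircle.
\end{proposition}
\begin{proof}
Lemma \ref{le:cauchy} and \eqref{eq:H} did not use the quasicircle condition. So either hypothesis implies that every element of $\mathcal D(\riem_2)$ extends to $H^1(R)$. After shrinking $N$ and composing $\phi$ with a M\"obius map, we may assume that $N\cap\riem_2=\phi^{-1}(G)$, where $G$ is the interior of $\phi(\Gamma)$.

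Let $f\in\mathcal D(G)$, and let $\eta\in C_c^\infty(N)$ equal one near $\Gamma$. Regard $f_0=\eta\cdot(f\circ\phi)$ as a function on $\riem_2$; it has finite energy. Since $(\cdot,\cdot)_{\riem_1}$ is an inner product on the finite-dimensional space $\overline{A(R)}$, there is a $\gamma\in A(R)$ for which $\mathbf 1_{\riem_1}\overline\gamma+\mathbf 1_{\riem_2}\dbar f_0$ is orthogonal to $\overline{A(R)}$. By Lemma \ref{le:dbar} this form is $\dbar u$ with $u\in H^1(R)$. Then $f_0-u|_{\riem_2}\in\mathcal D(\riem_2)$, so $f_0$ extends to $H^1(R)$. Transferring the extension by $\phi$ near $\Gamma$ and cutting off, we find that $f$ extends to $H^1(\mathbb C)$.

By Dirichlet's principle and simple connectivity, any function of finite energy on $G$ is the sum of an element of $H^1_0(G)$, an element of $\mathcal D(G)$, and the conjugate of an element of $\mathcal D(G)$. All three extend to $H^1(\mathbb C)$, so $\phi(\Gamma)$ is a quasicircle.
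\end{proof}

\end{document}
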